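\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Petrie's theorem for generalized Bott manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every cohomology ring isomorphism between a torus manifold and a generalized Bott manifold preserves their Pontrjagin classes. Consequently, in dimension at least six, only finitely many simply connected torus manifolds, up to diffeomorphism, have the integral cohomology ring of a given generalized Bott manifold.
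\end{abstract}
\maketitle

\section{Introduction}
A \emph{generalized Bott tower} of height $n$ is a sequence of fiber bundles
\begin{equation}\label{eq:tower}
 B_n \longrightarrow B_{n-1} \longrightarrow \cdots \longrightarrow B_1 \longrightarrow B_0=\{\text{a point}\}
\end{equation}
in which $B_j$ is the projectivization of a sum of $d_j\geq 2$ complex line bundles over $B_{j-1}$. The total space $B=B_n$ is a \emph{generalized Bott manifold}, and it is a \emph{Bott manifold} when all $d_j$ equal two. A \emph{torus manifold} is a closed connected orientable smooth manifold of dimension $2N$ with an effective smooth action of $T=(S^1)^N$ having a fixed point. Generalized Bott manifolds, and more generally toric and quasitoric manifolds, are torus manifolds.

Surgery produces infinitely many manifolds homotopy equivalent to $\CP^N$, $N\geq3$, with distinct Pontrjagin classes. Petrie \cite{Pe} proved that a torus action rules this out: a homotopy equivalence between a torus manifold and $\CP^N$ preserves the Pontrjagin classes. Masuda and Suh \cite[Problem 6]{MS} asked whether cohomology ring isomorphisms between toric manifolds have the same property, and Choi \cite{Ch11} took up the following extension of Petrie's theorem.

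\begin{problem}[\textbf{Petrie's problem for generalized Bott manifolds}]\label{prob:main}
Let $B$ be a generalized Bott manifold and $M$ a torus manifold. Does every graded ring isomorphism $H^\ast(B)\to H^\ast(M)$ send $p(B)$ to $p(M)$?
\end{problem}

The cases where $B$ is a product of projective spaces or a Bott manifold are treated in \cite{Ch11}. The other results known to us assume more about $M$. Quasitoric manifolds with second Betti number two are dealt with in \cite{CMS,CPS,CP}. If both $B$ and $M$ are Bott manifolds, the answer is affirmative by Choi, Masuda and Murai \cite{CMM}, and the isomorphism even comes from a diffeomorphism \cite{CHJ}. If both are generalized Bott manifolds with all $d_j\geq3$, an affirmative answer can be read off from recent work of Higashitani and Tu \cite[Lemmas 3.6 and 3.7]{HT}. These results leave open the case of arbitrary fibers, even when $M$ is itself a generalized Bott manifold. Note also that the cohomology ring of a toric manifold does not determine its homotopy type in general \cite{FGIL}. We answer Problem~\ref{prob:main} without any restriction.

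\begin{thmA}[Theorem~\ref{thm:A}]
Let $B$ be a generalized Bott manifold and $M$ a torus manifold. Then every graded ring isomorphism $H^\ast(B)\to H^\ast(M)$ preserves the Pontrjagin classes.
\end{thmA}

\begin{thmB}[Theorem~\ref{thm:B}]
Let $B$ be a generalized Bott manifold of dimension at least six. Up to diffeomorphism, there are only finitely many simply connected torus manifolds whose integral cohomology ring is isomorphic to $H^\ast(B)$.
\end{thmB}

The strategy comes from Choi's classification of four-stage Bott manifolds \cite{Ch15}. There, square vanishing elements determine how far an isomorphism respects two towers, and a bundle is replaced by another one with the same Chern classes so that the isomorphism respects one more stage. In our situation $M$ need not be a tower (Example~\ref{ex:notower}), so there is no bundle to replace. The main new point is that the replacement makes sense for a single relation of the cohomology ring, and that it always preserves the Pontrjagin class (Lemma~\ref{lem:exchange}).

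\section{Cohomology rings and exchanges of relations}
Cohomology is taken with integer coefficients. Let $\Lambda$ be a free abelian group of rank $n$, and put $V=\Lambda\otimes\Q$ and $S=\Sym(\Lambda)$. We give $\Lambda$ degree one, and view elements of $S$ as polynomial functions on $\Lambda^\ast=\Hom(\Lambda,\Z)$. Let $I\subset S$ be a homogeneous ideal, generated in degrees at least two, such that $R=S/I$ is a free abelian group of finite rank.

A \emph{block} is a finite multiset of elements of $\Lambda$. A \emph{split presentation} of $R$ is a sequence $\Phi=(\Phi_1,\ldots,\Phi_n)$ of blocks whose products $f_i=\prod_{\ell\in\Phi_i}\ell$ generate $I$. For such $\Phi$, we set
$$
 p(\Phi)=\prod_{i=1}^n\prod_{\ell\in\Phi_i}(1+\ell^2)\in R .
$$
Since $R$ has finite rank, $f_1,\ldots,f_n$ is a regular sequence in $S\otimes\Q$, in any order, and $I\otimes \Q$ cannot be generated by fewer than $n$ elements. Hence the $f_i$ form a $\Z$-basis of $I/S_+I$, where $S_+$ is the ideal generated by $\Lambda$. For a homogeneous $g\in I$, we write $c_i(g)\in\Z$ for its coordinates in this basis. Thus, if $g=\sum h_if_i$ with $h_i$ homogeneous, then $c_i(g)=h_i$ when $\deg f_i=\deg g$, and $c_i(g)=0$ otherwise.

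The next lemma reduces Problem~\ref{prob:main} to algebra. The count of relations in its proof follows \cite{CPaS}.

\begin{lemma}\label{lem:torus}
Let $M$ be a torus manifold whose cohomology ring is generated by $\Lambda=H^2(M)$, and let $n$ be the rank of $\Lambda$. If the kernel $I$ of $S\to H^\ast(M)$ is generated by $n$ homogeneous elements, then $H^\ast(M)$ has a split presentation $\Phi$ with $p(\Phi)=p(M)$.
\end{lemma}
\begin{proof}
Let $\dim M=2N$. Let $M_1,\ldots,M_m$ be the characteristic submanifolds of $M$, with equivariant Poincar\'e duals $\tau_1,\ldots,\tau_m$, and let $K$ be the simplicial complex of those $J\subset\{1,\ldots,m\}$ with $\bigcap_{j\in J}M_j\neq\emptyset$. Since $H^\ast(M)$ is generated by $H^2(M)$, we have the following facts from Masuda and Panov \cite{MP}. The complex $K$ has dimension $N-1$, the ring $H_T^\ast(M)$ is the face ring $\Z[\tau_1,\ldots,\tau_m]/I_K$, it is free over $H^\ast(BT)$, and $H^\ast(M)$ is its quotient by the ideal generated by $H^2(BT)$. In particular, $m=N+n$, and $H_T^\ast(M)$ injects into $H^\ast_T(M^T)$.

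At a fixed point, the non-zero restrictions of the $\tau_j$ are the tangential weights up to sign. Hence the equivariant Pontrjagin class is $\prod_j(1+\tau_j^2)$. So $p(M)=\prod_j(1+v_j^2)$, where $v_j\in\Lambda$ is the image of $\tau_j$.

A basis of $H^2(BT)$ is a regular sequence on the face ring. Therefore, over $\Q$, the ideals $I_K$ and $I$ have the same minimal number of generators, namely $n$. The height of $I_K$ is $m-N=n$ as well, so its minimal monomial generators form a regular sequence. This means that $K$ has $n$ minimal non-faces $J_1,\ldots,J_n$, and that they are pairwise disjoint. The blocks $\Phi_i=\{v_j\mid j\in J_i\}$ form a split presentation. The top degree of this complete intersection is $\sum_i(|J_i|-1)=N$, so $\sum_i|J_i|=m$. Thus every $v_j$ occurs exactly once, and $p(\Phi)=p(M)$.
\end{proof}

A \emph{transversal} of $\Phi$ is a choice of one member from each block. An \emph{$i$-edge} is a primitive vector $e\in\Lambda^\ast$ which annihilates some member of $\Phi_k$ for every $k\neq i$.

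\begin{lemma}\label{lem:edge}
Every transversal of a split presentation is a basis of $\Lambda$. If $e$ is an $i$-edge, then $\ell(e)=\pm1$ for all $\ell\in\Phi_i$, and $g(e)=\pm c_i(g)$ for all $g\in I$ of the same degree as $f_i$.
\end{lemma}
\begin{proof}
Let $\ell_1,\ldots,\ell_n$ be a transversal and $q$ a prime. The polynomial ring $S/(q,\ell_1,\ldots,\ell_n)$ over $\Z/q$ is a quotient of the finite ring $R/qR$, so it has no variables. Thus the $\ell_i$ span $\Lambda/q\Lambda$ for every $q$, and they form a basis. The remaining assertions follow, because $f_k(e)=0$ for $k\neq i$.
\end{proof}

The following lemma takes the place of the change of bundles in \cite[Lemma 3.2]{Ch15}.

\begin{lemma}\label{lem:exchange}
Let $\Phi$ be a split presentation, and let $\Theta$ be a block whose product $g$ lies in $I$ and satisfies $c_i(g)=\pm1$. Then the sequence $\Phi'$ obtained by putting $\Theta$ in place of $\Phi_i$ is a split presentation, and $p(\Phi')=p(\Phi)$.
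\end{lemma}
\begin{proof}
We have $g=\pm f_i$ modulo the $f_k$ with $k\neq i$. So $\Phi'$ is a split presentation and $|\Theta|=|\Phi_i|$. Put
$$
 A=(S\otimes\Q)/(f_k\mid k\neq i),
$$
and fix $t\in\Phi_i$. Since $f_i$ is not a zero divisor in $A$, neither is $t$. By Lemma~\ref{lem:edge}, the points of $\operatorname{Spec}A/(t-1)$ are the finitely many $i$-edges $e$ with $t(e)=1$. Hence $A/(t-1)$ is the product of its local rings $A_e$ at these points.

Fix such an $e$, and let $e^\perp\subset V$ be its annihilator. Setting $t=1$ identifies $(S\otimes \Q)/(t-1)$ with $\Sym(e^\perp)$. The members of $\Phi_k$ which do not vanish at $e$ become units in $A_e$. Therefore
$$
 A_e=\Sym(e^\perp)/(f_k^e\mid k\neq i),\qquad\text{where } f^e_k=\prod_{\ell\in\Phi_k,\ \ell(e)=0}\ell .
$$
No localization is needed on the right, because by Lemma~\ref{lem:edge} the $f_k^e$ have no common zero except the origin. In particular, $A_e$ is a \emph{graded} ring, with $e^\perp$ in degree one.

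The vector $e$ is an $i$-edge of both $\Phi$ and $\Phi'$. So each $\ell$ in $\Phi_i$ or $\Theta$ has the form $\ell=\pm(1+\nu_\ell)$ in $A_e$, with $\nu_\ell\in e^\perp$. The relation $g=\pm f_i$ now gives
$$
 \prod_{\ell\in\Phi_i}(1+\nu_\ell)=\prod_{\ell\in\Theta}(1+\nu_\ell)\quad\text{in }A_e .
$$
Comparing homogeneous parts, we see that the two families $(\nu_\ell)$ have the same elementary symmetric functions. Hence so do the two families $(\ell^2)=((1+\nu_\ell)^2)$.

Let $D\in A$ be the difference of the $k$th elementary symmetric functions of $(\ell^2)_{\ell\in\Phi_i}$ and $(\ell^2)_{\ell\in\Theta}$. We have shown that $D$ vanishes in every $A_e$, and so in $A/(t-1)$. Being homogeneous, $D$ is then killed by a power of $t$. Thus $D=0$ for every $k$, that is,
$$
 \prod_{\ell\in\Phi_i}(1+\ell^2)=\prod_{\ell\in\Theta}(1+\ell^2)\quad\text{in }A.
$$
Since $R$ is torsion free and $R\otimes\Q$ is a quotient of $A$, the lemma follows.
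\end{proof}

We call the passage from $\Phi$ to $\Phi'$ an \emph{exchange}. Changing the sign of a member of a block is an example. Two split presentations are \emph{equivalent} if they are connected by exchanges and renumberings of the blocks. By Lemma~\ref{lem:exchange}, $p(\Phi)$ depends only on the equivalence class of $\Phi$.

We now turn to towers. A split presentation $\Psi$ is \emph{triangular} if $\Lambda$ has a basis $x_1,\ldots,x_n$ such that
$$
 \Psi_j\subset x_j+\Lambda_{j-1},\qquad\text{where }\Lambda_j=\Z x_1+\cdots+\Z x_j .
$$
Let $\gamma^\alpha$ denote the line bundle with first Chern class $\alpha$, and write $B_j=P(\bigoplus_k\gamma^{\alpha_{jk}})$ in \eqref{eq:tower}. Let $x_j$ be the first Chern class of the dual tautological bundle of $B_j$. By the formulas of Borel and Hirzebruch \cite{BH}, the blocks $\Psi_j=\{x_j+\alpha_{jk}\}_k$ form a triangular presentation of $H^\ast(B)$ with $p(\Psi)=p(B)$.

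For a triangular $\Psi$, let $g_j$ be the product of $\Psi_j$ and put $d_j=|\Psi_j|$. Let $V_j=\Lambda_j\otimes\Q$, and let $R_j\subset R$ be the subring generated by $\Lambda_j$. Since $g_j$ is monic in $x_j$, the ring $R_j$ is free over $R_{j-1}$ with basis $1,x_j,\ldots,x_j^{d_j-1}$, and
\begin{equation}\label{eq:base}
 I\cap\Sym(\Lambda_j)\ \text{ is generated by }\ g_1,\ldots,g_j .
\end{equation}
The \emph{height} of $u\in V$ is the least $j$ with $u\in V_j$. When $d_j=2$, we write
$$
 \Psi_j=\{y_j+w_j,\ y_j-w_j\},\qquad y_j\in x_j+V_{j-1},\quad w_j\in V_{j-1}.
$$
Then $g_j=y_j^2-w_j^2$, and both $2y_j$ and $2w_j$ lie in $\Lambda$.

\begin{lemma}\label{lem:square}
If $u\in V$ has height $j\geq1$ and $u^2\in R_{j-1}\otimes\Q$, then $d_j=2$ and $u\in\Q y_j$.
\end{lemma}
\begin{proof}
If $d_j\geq3$, then $1,x_j,x_j^2$ are independent over $R_{j-1}$, which contradicts the hypothesis. So $d_j=2$, and $u=ay_j+b$ with $a\neq0$ and $b\in V_{j-1}$. Then $u^2=2aby_j+(a^2w_j^2+b^2)$, and hence $b=0$.
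\end{proof}

We say that $\Psi$ is \emph{reduced} if there are no $k<j$ with $d_k=d_j=2$ and $w_j=cy_k$ for a non-zero integer $c$. The next lemma is the removal of stages of ``even exceptional type'' in \cite{CMM}.

\begin{lemma}\label{lem:reduced}
Every triangular presentation is equivalent to a reduced one.
\end{lemma}
\begin{proof}
Suppose that $w_j=cy_k$ as above. The elements $y_j\pm cw_k=(y_j+cy_k)-c(y_k\mp w_k)$ lie in $x_j+\Lambda_{j-1}$, and their product is $g_j+c^2g_k$. So we may exchange $\Psi_j$ for $\{y_j\pm cw_k\}$. This lowers the height of $w_j$, and changes neither $y_j$ nor the other blocks. The process therefore terminates.
\end{proof}

\section{Invariance of Pontrjagin classes}
Our plan is to bring the blocks of a triangular presentation into an arbitrary split presentation, one stage at a time. The first lemma describes what can obstruct the next exchange. Roots of a binomial are counted in a similar way in \cite[Lemma 3.4]{HT}.

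\begin{lemma}\label{lem:chain}
Let $\Psi$ be a triangular presentation, let $0\leq s<n$, and let $\Phi$ be a split presentation with $\Phi_j=\Psi_j$ for $j\leq s$. Put $g=g_{s+1}$,
$$
 C=\{i>s\mid c_i(g)\neq0\},\qquad r=|C|,
$$
where the $c_i$ are taken with respect to $\Phi$. Then the integers $c_i(g)$, $i\in C$, have greatest common divisor one.

If $r\geq2$, then $d_{s+1}=2$. Moreover, after changing the signs of some members, the blocks $\Phi_i$, $i\in C$, can be listed as $\Theta_k=\{\eta_k+\omega_k,\eta_k-\omega_k\}$, $k=1,\ldots,r$, with $\eta_k,\omega_k\in V$, so that the following hold for some non-zero integers $a_1,\ldots,a_r$.
\begin{enumerate}
\item The coefficient of $q_k=\eta_k^2-\omega_k^2$ in $g$ is $a_k^2$.
\item The $\eta_k$ are linearly independent modulo $V_s$, and each of them takes the value $1$ on some vector of $\Lambda^\ast$.
\item $\omega_1\in V_s$, $\ \omega_k=\dfrac{a_{k-1}}{a_k}\,\eta_{k-1}$ for $k\geq2$, and $y_{s+1}=a_r\eta_r$.
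\end{enumerate}
\end{lemma}
\begin{proof}
The $f_i$ and the $g_j$ are two bases of $I/S_+I$ with the same first $s$ elements. This gives the first assertion.

Put $d=d_{s+1}$ and $z=x_{s+1}$. Fix a transversal $\ell_1,\ldots,\ell_n$ of $\Phi$, with dual basis $e_1,\ldots,e_n$. By Lemma~\ref{lem:edge}, we may change signs so that $\ell(e_i)=1$ for all $\ell\in\Phi_i$ and $i>s$. For $i>s$, every $i$-edge $e$ annihilates $\Lambda_s$, so that $g(e)=z(e)^d$. Put $a_i=z(e_i)$. For $i\in C$ we obtain $c_i(g)=a_i^d$, and
\begin{equation}\label{eq:abs}
 |z(e)|=|a_i|\neq0\quad\text{for every $i$-edge $e$.}
\end{equation}

Let $i$ and $k$ be distinct elements of $C$. Take $\ell\in\Phi_i$ and $\ell'\in\Phi_k$, and put $\lambda=\ell(e_k)$ and $\lambda'=\ell'(e_i)$. The vector $e_k-\lambda e_i$ is a $k$-edge, so $|a_k-\lambda a_i|=|a_k|$ by \eqref{eq:abs}. The same applies to $\lambda'$. Hence
$$
 \lambda\in\{0,\ 2a_k/a_i\},\qquad \lambda'\in\{0,\ 2a_i/a_k\}.
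$$
On the other hand, $1-\lambda\lambda'$ is the determinant of a transversal, so it equals $\pm1$. This excludes $\lambda\lambda'=4$, and so $\lambda\lambda'=0$ for all choices of $\ell$ and $\ell'$. Interchanging $i$ and $k$ if necessary, we may assume that all members of $\Phi_k$ vanish on $e_i$. Evaluating $g$ at $Xe_i+e_k$, we get the polynomial identity
$$
 (a_iX+a_k)^d-a_k^d=a_i^d\prod_{\ell\in\Phi_i}\bigl(X+\ell(e_k)\bigr).
$$
The left side has $d$ distinct complex roots, and the right side has at most two. Therefore $d=2$. Write $\Phi_h=\{\ell_h,\ell_h'\}$ for $h\in C$. We have shown that
$$
 \ell_i'(e_k)=2a_k/a_i\quad\text{and}\quad\ell_k'(e_i)=0 ,
$$
and we write $k\prec i$ in this situation.

Any two distinct elements of $C$ are related in exactly one way. If $i\prec k\prec h\prec i$, then the transversal obtained by replacing $\ell_i,\ell_k,\ell_h$ with $\ell_i',\ell_k',\ell_h'$ has determinant $1+2^3=9$, which is impossible. Hence $\prec$ is a total order.

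Since $d=2$, we have $z^2=\sum_{i\in C}a_i^2\ell_i\ell_i'$ on the span of $e_{s+1},\ldots,e_n$. Let $h>s$ with $h\notin C$. Evaluating at $e_h$ gives $z(e_h)=0$, and evaluating at $e_i+e_h$ then gives $\ell_i'(e_h)=0$ for $i\in C$. Consequently, modulo $V_s$,
$$
 z\equiv\sum_{k\in C}a_k\ell_k,\qquad \ell_i'\equiv\ell_i+\frac{2}{a_i}\sum_{k\prec i}a_k\ell_k\quad(i\in C).
$$

Now index the elements of $C$ by $1,\ldots,r$ in increasing order, and put $\eta_k=(\ell_k'+\ell_k)/2$ and $\omega_k=(\ell_k'-\ell_k)/2$. Then (1) and (2) hold, and (3) holds modulo $V_s$. So we can write
$$
 y_{s+1}=a_r\eta_r+b,\qquad \omega_k=\frac{a_{k-1}}{a_k}\eta_{k-1}+b_k\quad(k\geq2),
$$
with $b,b_k\in V_s$. The quadratic form $y_{s+1}^2-w_{s+1}^2-\sum_k a_k^2(\eta_k^2-\omega_k^2)$ is a combination of $g_1,\ldots,g_s$, and so it lies in $\Sym^2(V_s)$. Its terms which are linear in the $\eta_k$ must therefore cancel:
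$$
 a_r\eta_rb+\sum_{k=2}^ra_{k-1}a_k\eta_{k-1}b_k=0 .
$$
By (2), $b$ and all $b_k$ vanish. This proves (3).
\end{proof}

\begin{theorem}\label{thm:equiv}
If $R$ has a triangular presentation, then any two split presentations of $R$ are equivalent.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:reduced}, there is a reduced triangular presentation $\Psi$. We show by induction on $s$ that every equivalence class contains a presentation $\Phi$ with $\Phi_j=\Psi_j$ for $j\leq s$. This is trivial for $s=0$, and for $s=n$ it is the theorem.

Assume it for some $s<n$. Among all such $\Phi$ in the given class, choose one for which the number $r$ of Lemma~\ref{lem:chain} is least. It suffices to arrange that $c_i(g)=\pm1$ for some $i>s$, since we can then exchange $\Phi_i$ for $\Psi_{s+1}$ and renumber. When $r\geq2$, we use the notation of Lemma~\ref{lem:chain} and put $\rho_k=a_{k-1}/a_k$ for $k\geq2$. Since $2\omega_k=2\rho_k\eta_{k-1}$ lies in $\Lambda$, property (2) shows that $2\rho_k\in\Z$.

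\medskip
\textbf{CASE 1 : $r=1$.} The only non-zero $c_i(g)$ with $i>s$ is $\pm1$, by the first assertion of Lemma~\ref{lem:chain}.

\medskip
\textbf{CASE 2 : $r\geq2$ and some $\rho_k$ is an integer.} The elements
$$
 \eta_k\pm\rho_k\omega_{k-1}=(\eta_k+\omega_k)-\rho_k(\eta_{k-1}\mp\omega_{k-1})
$$
lie in $\Lambda$, and their product is $\tilde q=q_k+\rho_k^2q_{k-1}$. So we may exchange $\Theta_k$ for the block which they form. Since $a_k^2q_k+a_{k-1}^2q_{k-1}=a_k^2\tilde q$, this lowers $r$ by one. Hence this case does not occur.

\medskip
\textbf{CASE 3 : $r\geq2$ and every $2\rho_k$ is odd.} For $k\geq2$, both $2\eta_{k-1}$ and $2\rho_k\eta_{k-1}$ lie in $\Lambda$, so $\eta_{k-1}\in\Lambda$. If $r\geq3$, then $\eta_2\in\Lambda$. This gives $\rho_2\eta_1=\omega_2\in\Lambda$, and then $\rho_2\in\Z$ by (2), a contradiction. Thus $r=2$. As $a_1$ and $a_2$ are coprime, $a_2=\pm2$ and $a_1$ is odd.

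Put $u=\eta_1$ and $y=y_{s+1}=\pm2\eta_2$. Both lie in $\Lambda$, and $u$ is primitive by (2). Hence $\omega_1$ and $w_{s+1}$ lie in $\Lambda_s$. From $\eta_2+\rho_2u\in\Lambda$ and the relations $q_1=q_2=0$ in $R$, we obtain
\begin{equation}\label{eq:uy}
 \frac{y+u}{2}\in\Lambda,\qquad u^2=\omega_1^2\in R_s,\qquad y^2=a_1^2u^2\ \text{ in }R .
\end{equation}

Suppose first that $u^2=0$ in $R$. Then $\omega_1^2$ is a combination of $g_1,\ldots,g_s$ by \eqref{eq:base}. The block $\{\eta_2\pm u/2\}$ has the product
$$
 \tilde q=q_2+\bigl(\rho_2^2-\tfrac14\bigr)(q_1+\omega_1^2),
$$
so we may exchange $\Theta_2$ for it. In $S$ we have $g=4\tilde q+q_1+(\omega_1^2-w_{s+1}^2)$, and the last term is again a combination of $g_1,\ldots,g_s$ by \eqref{eq:base}. So the coefficient of $q_1$ in $g$ has become $1$, as required.

Suppose now that $u^2\neq0$ in $R$. We show that $a_1^2=1$ by locating $u$ in the tower $\Psi$. This adapts the last case of the proof of \cite[Theorem 3.3]{Ch15}, and the corresponding step in \cite{CMM}.

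Since $u$ and $y$ are independent modulo $V_s$, the height $t$ of $u$ exceeds $s+1$. By Lemma~\ref{lem:square}, $d_t=2$ and $u=\mu y_t$ for some $\mu\in\Q$. The coefficient of $x_t$ in $(y+u)/2$ is $\mu/2$, so $\mu$ is an even integer. As $2y_t\in\Lambda$ and $u$ is primitive, $y_t=\pm u/2$. Together with $y_t+w_t\in\Lambda$ and \eqref{eq:uy}, this gives
\begin{equation}\label{eq:w}
 w_t+\frac y2\in\Lambda,\qquad w_t^2=\frac{u^2}{4}\in R_s\otimes\Q .
\end{equation}
In particular, the coefficient of $x_{s+1}$ in $w_t$ is not an integer, so $w_t$ has height $k\geq s+1$. By Lemma~\ref{lem:square} again, $d_k=2$ and $w_t=\rho y_k$, where $\rho\notin\Z$ because $\Psi$ is reduced. If $k>s+1$, then $\rho$ would be the coefficient of $x_k$ in $w_t+y/2\in\Lambda$. Hence $k=s+1$ and $w_t=\rho y$, and $2\rho$ is an integer by \eqref{eq:w}. Finally, \eqref{eq:uy} and \eqref{eq:w} yield
$$
 u^2=4\rho^2y^2=(2\rho)^2a_1^2\,u^2\quad\text{in }R.
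$$
Since $u^2\neq0$ and $R$ is torsion free, $a_1^2=1$. By (1), this is the coefficient of $q_1$ in $g$.

\medskip
The induction is complete.
\end{proof}

\begin{theorem}\label{thm:A}
Let $B$ be a generalized Bott manifold and $M$ a torus manifold. Then every graded ring isomorphism $\varphi\colon H^\ast(B)\to H^\ast(M)$ satisfies $\varphi(p(B))=p(M)$.
\end{theorem}
\begin{proof}
Identify the two rings by $\varphi$. The tower of $B$ gives a triangular presentation $\Psi$ with $p(\Psi)=p(B)$. So $M$ satisfies the hypotheses of Lemma~\ref{lem:torus}, and there is a split presentation $\Phi$ of the same ring with $p(\Phi)=p(M)$. By Theorem~\ref{thm:equiv} and Lemma~\ref{lem:exchange}, $p(\Phi)=p(\Psi)$.
\end{proof}

By composition, the same conclusion holds for any isomorphism between the cohomology rings of two torus manifolds, provided that this ring is that of some generalized Bott manifold.

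\begin{theorem}\label{thm:B}
Let $B$ be a generalized Bott manifold of dimension at least six. Up to diffeomorphism, there are only finitely many simply connected torus manifolds $M$ with $H^\ast(M)\cong H^\ast(B)$ as graded rings.
\end{theorem}
\begin{proof}
The ring $H^\ast(M;\Q)$ is a polynomial ring on classes of degree two modulo a regular sequence. The Koszul complex of this sequence maps quasi-isomorphically both to the rational polynomial forms on $M$ and to $H^\ast(M;\Q)$, so $M$ is formal. By Sullivan \cite{Su} (see also \cite{KT}), closed simply connected formal smooth manifolds of dimension at least five with a given integral cohomology ring and given rational Pontrjagin classes fall into finitely many diffeomorphism types. Now apply Theorem~\ref{thm:A}.
\end{proof}

The first example below shows that the presentation coming from $M$ need not be triangular. Manifolds of this kind are studied in \cite{CPS}. The second shows that Theorem~\ref{thm:A} does not extend to towers of arbitrary projective bundles.

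\begin{example}\label{ex:notower}
Let $\Lambda=\Z x\oplus\Z y$, $\Phi_1=\{x,x,x+2y,x+2y\}$ and $\Phi_2=\{y,x+y\}$. Every transversal is a basis, so the $2$-torus acts freely on $S^7\times S^3$ with these weights. The quotient is a quasitoric manifold with split presentation $\Phi$. Neither block consists of a single element up to sign, so no renumbering or change of signs makes $\Phi$ triangular. However, $x^4=f_1-4x^2f_2$, and one exchange turns $\Phi$ into the presentation of a $\CP^1$-bundle over $\CP^3$.
\end{example}

\begin{example}
Let $B$ be the generalized Bott manifold of dimension eight with blocks
$$
 \{b,b,b\},\qquad\{u+b,\ u-b\},\qquad\{x+u,\ x-2u\},
$$
and products $g_1,g_2,g_3$. Then $p_1(B)=16b^2$.

Let $Y=P(\gamma^{3b}\oplus\gamma^{-3b})$ over $\CP^2$, so that $H^\ast(Y)=\Z[b,z]/(b^3,z^2-9b^2)$. Take the sum of $\gamma^{-z}$ and the pullback of a rank two bundle over $\CP^2$ with total Chern class $1+2b^2$. Its third Chern class is even, so it can be made zero by altering the bundle on the top cell of $Y$. Splitting off a trivial line, we obtain a rank two bundle $E$ over $Y$ with $c(E)=1-z+2b^2$. The relations of $H^\ast(P(E))$ are $b^3$, $z^2-9b^2$ and $x^2-zx+2b^2$. Substituting $z=2x-u$, we find
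$$
 z^2-9b^2=9g_2+4g_3,\qquad x^2-zx+2b^2=-2g_2-g_3 .
$$
Hence $H^\ast(P(E))\cong H^\ast(B)$. But $p_1(P(E))=40b^2$ and $b^2$ is primitive, so no isomorphism preserves $p_1$. By Theorem~\ref{thm:A}, $P(E)$ is not a torus manifold for any action.
\end{example}

Lemma~\ref{lem:exchange} does not need a triangular presentation. For instance, if the blocks of a split presentation have pairwise distinct sizes, then $I/S_+I$ has rank at most one in each degree, and any other split presentation is reached by exchanging the blocks one by one. Thus every cohomology ring isomorphism between quasitoric manifolds over a product of simplices of pairwise distinct dimensions preserves the Pontrjagin classes. We do not know whether the hypothesis of Theorem~\ref{thm:equiv} can be dropped altogether. If it can, Theorem~\ref{thm:A} extends to all quasitoric manifolds over products of simplices.

\begin{problem}
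Are any two split presentations of the same ring equivalent?
\end{problem}

\end{document}
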